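# Heat invariants for curvilinear polygons of variable curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat trace of a polygon with smooth edges in an arbitrary Riemannian surface, with a Dirichlet or Neumann condition on each edge. We prove that it has a complete asymptotic expansion in powers of $t^{1/2}$, without logarithms, and that each vertex contributes universal polynomials in the Gaussian curvature, the geodesic curvatures and their derivatives. This extends Uçar's theorem on geodesic polygons of constant curvature and proves his conjecture on variable curvature. For edges with equal boundary conditions we compute the linear part of these polynomials at every order and for every angle. As consequences we prove Schueth's conjectured formula at order $t^2$, find a new vertex term of order $t^{3/2}$, and obtain two inverse spectral results.

## 1 Introduction

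Let $\Omega$ be a compact Riemannian surface with piecewise smooth boundary, and let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet or Neumann eigenvalues of $\Delta=-\operatorname{div}\nabla$. Since Kac's article [Kac], a standard way of extracting geometry from these numbers has been to expand the heat trace
$$Z_\Omega(t)=\sum_i e^{-\lambda_it}$$
as $t\searrow0$. For a smooth boundary the coefficients, called heat invariants, are integrals of universal polynomials in the Gaussian curvature $K$, the geodesic curvature $\kappa$ and their derivatives. Vertices add further terms, which are less well understood.

Uçar [U, Theorem 3.32 and Corollary 3.37] determined these terms for geodesic edges, constant $K$ and Dirichlet conditions. In that case a vertex of angle $\gamma\le 2\pi$ contributes $\sum_{j\ge0}e_j(\gamma)K^jt^j$. Each $e_j$ is an explicit linear combination of the functions $w_i=(\pi/\gamma)^{2i-1}-\gamma/\pi$. For instance,
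$$e_0=\frac{w_1}{24},\qquad e_1=\frac{w_2}{720}+\frac{w_1}{72},\qquad e_2=\frac{w_3}{5040}+\frac{w_2}{1440}+\frac{w_1}{360}.\tag{1.1}$$
He conjectured that for variable $K$ the vertex terms of a geodesic polygon are polynomials in $K$ and its covariant derivatives at the vertex.

Our first aim is to remove all three restrictions. For arbitrary curvature, arbitrary smooth edges and any assignment of Dirichlet and Neumann conditions to the edges, we prove
$$Z_\Omega(t)\overset{t\downarrow0}{\sim}\sum_{n\ge-2}\Big(\int_\Omega u_n\,dA+\int_{\partial\Omega}b_n\,dl+\sum_{\text{vertices }P}c_n(P)\Big)t^{n/2}$$
(Theorem 3.3). Here $u_n$ and $b_n$ come from the smooth theory. Each $c_n$ is a universal polynomial in the curvatures and their derivatives at $P$, with coefficients that are real-analytic in $\gamma$.

Our second aim is to compute these polynomials. When the two edges at $P$ carry the same boundary condition, Theorem 3.5 expresses every linear term of every $c_n$ as a single integral of an explicit function. The consequences include the following.

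- The vertex terms of a geodesic polygon are known completely through order $t^2$. This proves a conjecture of Schueth [S1] and supplies the additional term needed when her hypothesis on the Hessian of $K$ fails (Corollary 3.7).
- Vertices of geodesic polygons generally contribute half-integer powers of $t$, starting with $t^{3/2}$ (Corollary 3.7).
- The curved-corner coefficient of Looi and Sher [LS] has an explicit formula for all angles and for both boundary conditions. Their remainder $O(t\log t)$ is $O(t)$, as they expected (Corollary 3.8).
- Among nonpositively curved geodesic polygons, the Dirichlet spectrum detects flatness (Corollary 3.9).

We do not compute nonlinear terms other than the powers of $K$. The first such terms can occur at order $t$ for curved edges and at order $t^{5/2}$ for geodesic edges.

Section 2 provides the analytic background and evaluates a class of series. Section 3 treats the heat trace near a vertex, the full expansion, the linear terms and the consequences, in that order.

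## 2 Preliminaries

### 2.1 Background in spectral geometry

**Definition 2.1.** Let $P$ be a point of a smooth Riemannian surface. Write the metric in geodesic polar coordinates at $P$ as $dr^2+f^2d\varphi^2$, with $\varphi\in\mathbb R$. Let $r_0$ be smaller than the injectivity radius at $P$, and let $\varphi_-<\varphi_+$ be smooth functions on $[0,r_0]$ with $\varphi_\pm(0)=\pm\gamma/2$. The set
$$\{0<r<r_0,\ \varphi_-(r)\le\varphi\le\varphi_+(r)\},$$
with this metric and with $P$ added, is a *curved sector* with vertex $P$ and angle $\gamma>0$.

A *curvilinear polygon* is a compact connected length space which is a smooth Riemannian surface with boundary outside finitely many vertices, each having a neighbourhood isometric to a curved sector. The vertices divide the boundary into *edges*. The polygon is *geodesic* if all its edges are geodesics.

This includes all piecewise smooth domains with nonzero interior angles. It also includes the polygons of [U], completed in their inner metric, so that a slit counts as two edges.

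We assign a Dirichlet or Neumann condition to each edge. The operator $\Delta$ is defined by the form $\int|\nabla u|^2$ on the $H^1$-functions vanishing on the Dirichlet edges. Curved sectors are bi-Lipschitz equivalent to half-discs, so Neumann bracketing gives $\lambda_i+1\ge ci$. The constant $c>0$ is uniform over uniformly equivalent metrics.

**Definition 2.2.** Write the Taylor series of $K$ at a vertex $P$ as
$$\sum_{m\ge2}r^{m-2}\sum_k\big(K_{m,k}\cos k\varphi+K'_{m,k}\sin k\varphi\big),\qquad 0\le k\le m-2,\quad k\equiv m \bmod 2,$$
with $K'_{m,0}$ omitted. Let $\kappa_\pm^{(m-1)}$ be the $(m-1)$-th derivative at $P$ of the geodesic curvature of the edge $\varphi=\varphi_\pm(r)$. Arclength $l$ is measured from $P$, and $\kappa>0$ for a disc.

The numbers $K_{m,k}$, $K'_{m,k}$ and $\kappa_\pm^{(m-1)}$ are the *vertex data of weight $m$*. A polynomial has *weight $n$* if the weights in each of its monomials add up to $n$.

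The numbers $K_{m,k},K'_{m,k}$ are linear coordinates for the symmetrised covariant derivative $\nabla^{m-2}K(P)$. Any finite set of vertex data can be prescribed freely. Indeed, if $p=\sum p_j$ is a polynomial in normal coordinates with homogeneous parts $p_j$, then $f=r(1+r^2p)$ defines a smooth metric near $P$. The part of $K=-f_{rr}/f$ of degree $j$ is $-(j+2)(j+3)p_j$ plus terms determined by $p_0,\dots,p_{j-1}$. Edges with prescribed geodesic curvature are found by solving an ordinary differential equation.

We use the following classical result. Here $\mathbf t$ is a unit tangent to the boundary and $\mathbf n$ is the inward unit normal.

**Proposition 2.3** (see [Gr], [BG]). *Let $(X,g)$ be a compact surface with smooth boundary, with a Dirichlet or Neumann condition on each boundary component. For $\psi\in C^\infty(X)$,*
$$\operatorname{Tr}(\psi e^{-t\Delta})\sim\sum_{n\ge-2}a_n(\psi,g)t^{n/2},\qquad a_n(\psi,g)=\int_X\psi u_n\,dA+\sum_{i=0}^{n+1}\int_{\partial X}(\nabla_{\mathbf n}^i\psi)\,b_{n,i}\,dl.\tag{2.1}$$
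*The density $u_n$ is a universal $O(2)$-invariant polynomial of weight $n+2$ in $K$ and its covariant derivatives. The density $b_{n,i}$ is a universal polynomial of weight $n+1-i$ in $\kappa$, its derivatives, and the components of the $\nabla^jK$ in the frame $(\mathbf t,\mathbf n)$. It does not depend on the direction of $\mathbf t$. The remainder estimates are uniform when $g$, $g^{-1}$ and $\psi$ range over $C^\infty$-bounded sets.*

On a curvilinear polygon we define $a_n(\psi,g)$ by the same integrals whenever $\psi$ is constant near each vertex.

Next we need a uniform version of the principle of not feeling the boundary. The argument is that of [CGT].

**Lemma 2.4.** *Let an open set $U$, with its boundary conditions, be isometrically contained in two curvilinear polygons with Laplacians $\Delta$ and $\Delta'$. Let $|\psi|\le1$, and suppose that $U$ contains the $d$-neighbourhood of $\operatorname{supp}\psi$ in both polygons. Then, for every $N$ and $0<t\le1$,*
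$$\big|\operatorname{Tr}(\psi e^{-t\Delta})-\operatorname{Tr}(\psi e^{-t\Delta'})\big|\le C_{N,d}\,t^N\big(\operatorname{Tr}(1+\Delta)^{-2}+\operatorname{Tr}(1+\Delta')^{-2}\big).$$

*Proof.* Split the integral
$$e^{-t\Delta}=(4\pi t)^{-1/2}\int_{\mathbb R} e^{-x^2/4t}\cos(x\sqrt\Delta)\,dx$$
with a smooth cutoff which is supported in $|x|<d$ and equals $1$ near $0$. By finite propagation speed, the part near $x=0$ acts on $L^2(\operatorname{supp}\psi)$ in the same way for $\Delta$ and $\Delta'$. The other part is a function $F_t(\Delta)$, and four integrations by parts give $|F_t(\lambda)|\le C_{N,d}\,t^N(1+\lambda)^{-2}$. ∎

Let $S=\{0<r<4,\ |y|<\frac12\}$, with a Dirichlet condition at $r=4$ and either condition on each side $y=\pm\frac12$. We describe a metric on $S$ by its matrix $A(r,y)$ in the coframe $(dr,r\,dy)$, and we write $\Delta_A$ for its Laplacian. The next lemma is a quantitative form of analytic perturbation theory [Kat, Chapter VII].

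**Lemma 2.5.** *For each $c>0$ there are $\delta,C>0$ with the following property. If $c\le A_0\le c^{-1}$, $|\psi|\le1$ and $0<t\le1$, then $A\mapsto\operatorname{Tr}(\psi e^{-t\Delta_A})$ extends holomorphically to the complex symmetric $A$ with $\|A-A_0\|_{L^\infty}<\delta$. It is bounded there by $Ct^{-3/2}$.*

*Proof.* Norms and gradients refer to $dr^2+r^2dy^2$. Let $\mathcal V$ be the form domain, let $w=\sqrt{\det A}$, and let $L_A:\mathcal V\to\mathcal V^*$ be given by the form $\int w\,A^{-1}\nabla u\cdot\nabla\bar v$. Then
$$(t\Delta_A-z)^{-1}=(tL_A-zw)^{-1}w.$$
On the contour $\arg(z+1)=\pm\pi/4$ we have $|\arg z|\ge\pi/4$ and $|z|\ge2^{-1/2}$. For $A=A_0$ this gives
$$|\langle(tL_A-zw)u,u\rangle|\ge c'\big(t\|\nabla u\|^2+|z|\,\|u\|^2\big).$$
If $\delta$ is small, the inequality persists with $c'/2$ for complex $A$ in the ball.

By the Lax–Milgram lemma, the resolvent is a holomorphic family of operators $L^2\to\mathcal V$ of norm $O(t^{-1/2})$, uniformly in $z$. Integrating against $e^{-z}$ along the contour gives the same statement for $e^{-t\Delta_A}$.

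The inclusion $\mathcal V\to L^2$ has singular values $O(i^{-1/2})$, so it lies in the Schatten class of exponent $3$. Hence $(e^{-t\Delta_A/3})^3$ is holomorphic in trace norm, and its trace norm is $O(t^{-3/2})$. ∎

### 2.2 Series of gamma quotients

Put
$$G_\nu(s)=\frac{\Gamma(\frac{1-s}2)\,\Gamma(\nu+\frac s2)}{4\sqrt\pi\,\Gamma(\nu+1-\frac s2)},\qquad p_\nu(r,t)=\frac1{2t}\,e^{-r^2/2t}I_\nu\Big(\frac{r^2}{2t}\Big).$$
The standard Mellin transform $\int_0^\infty x^{s/2-1}e^{-x}I_\nu(x)\,dx=2^{2-s/2}G_\nu(s)$ gives, for $\nu\ge0$ and $-2\nu<\Re s<1$,
$$\int_0^\infty p_\nu\,r^{s-1}dr=t^{s/2-1}G_\nu(s),\qquad\int_0^\infty p_\nu\,t^{-s/2}dt=2r^{-s}G_\nu(s).\tag{2.2}$$

Fix $\gamma>0$. We write $\sum'$ for a sum over $\nu\in\frac\pi\gamma\mathbb N_0$ in which the term $\nu=0$ is halved. As $\nu\to\infty$, the quotient $\Gamma(\nu+\frac s2)/\Gamma(\nu+1-\frac s2)$ has an expansion in the powers $\nu^{s-1-i}$, $i\ge0$. It is locally uniform in $s$, and its coefficients are polynomials in $s$. Thus, for a polynomial $Q$, the series $\sum'Q(\nu^2)G_\nu(s)$ converges for $\Re s\ll0$. Subtracting finitely many Riemann zeta functions continues it meromorphically to any larger half-plane. We always mean this continuation.

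For $s>0$ define a signed measure on $(0,\infty)$ by
$$d\mu_s(\xi)=\frac{|\Gamma(\frac s2+i\xi)|^2}{2\pi^{3/2}\,\Gamma(\frac{s+1}2)}\cdot\frac{\sinh((\pi-\gamma)\xi)}{\sinh(\gamma\xi)}\,d\xi.\tag{2.3}$$
Its density decays exponentially and has the sign of $\pi-\gamma$.

**Lemma 2.6.** *For every polynomial $Q$ and every $s>0$,*
$${\sum}'\,Q(\nu^2)G_\nu(s)=\frac\gamma2\int_0^\infty Q(-\xi^2)\,d\mu_s(\xi).$$
*The same holds for $Q(x)=\big(x-(\frac s2-j)^2\big)^{-1}$ if $j\in\mathbb N$ and $s>2j$.*

*Proof.* First let $Q=1$. The beta integral and the duplication formula give
$$4\Gamma(1-\tfrac s2)\,G_\nu(s)=\int_0^\infty e^{-\nu u}\sinh(u/2)^{-s}du,\qquad-2\Re\nu<\Re s<1.\tag{2.4}$$
Hence $8\Gamma(1-\frac s2)\sum'G_\nu(s)$ is the sum of the integrals of $\coth(\frac{\pi u}{2\gamma})\sinh(u/2)^{-s}$ over $(0,1)$ and over $(1,\infty)$, each continued separately in $s$.

For $\gamma=\pi$ the integrand has the primitive $-\frac2s\sinh(u/2)^{-s}$, so the two continuations cancel. For general $\gamma$ we may therefore replace $\coth(\frac{\pi u}{2\gamma})$ by
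$$\coth\frac{\pi u}{2\gamma}-\frac\gamma\pi\coth\frac u2=\frac{2\gamma}\pi\int_0^\infty\sin(\xi u)\,\frac{\sinh((\pi-\gamma)\xi)}{\sinh(\gamma\xi)\sinh(\pi\xi)}\,d\xi.$$
This identity follows from [GR, 3.911.2] and is also used in [U, Section 3.1].

For $0<s<1$ the resulting double integral converges absolutely. By (2.4) and the reflection formula,
$$\frac1{4\Gamma(1-\frac s2)}\int_0^\infty\frac{\sin(\xi u)}{\sinh(u/2)^{s}}\,du=\Im G_{-i\xi}(s)=\frac{|\Gamma(\frac s2+i\xi)|^2\sinh(\pi\xi)}{4\sqrt\pi\,\Gamma(\frac{s+1}2)}.$$
This proves the case $Q=1$ for $0<s<1$, and by analyticity for all $s>0$.

The functional equation of $\Gamma$ gives the matching recursions
$$\big(\nu^2-\tfrac{s^2}4\big)G_\nu(s)=-\tfrac{s+1}2\,G_\nu(s+2),\qquad\big(-\xi^2-\tfrac{s^2}4\big)d\mu_s=-\tfrac{s+1}2\,d\mu_{s+2}.$$
The polynomial case follows by induction on the degree. In the rational case, use the recursions $j$ times to pass from $s$ to $s-2j$ on both sides. The denominator cancels, and the polynomial case applies. ∎

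## 3 Spectral invariants for curvilinear polygons

We first describe the closest earlier work. Uçar's theorem combines his hyperbolic computation with the Euclidean one of van den Berg and Srisatkunarajah [vdBS] and the spherical one of Watson [W].

For variable curvature, Schueth [S1] computed the Dirichlet vertex terms through order $t^2$ for angles $\pi/k$, under a local symmetry assumption. She conjectured that her formulas hold for all $\gamma\in(0,2\pi]$ if the Hessian of $K$ at the vertex is a multiple of the metric.

For curvilinear polygons in surfaces, Nursultanov, Rowlett and Sher [NRS] proved the existence of a polyhomogeneous expansion and computed it through order $t^0$. They left open whether logarithms occur. Looi and Sher [LS] reached order $t^{1/2}$ in the plane. They expressed the Dirichlet coefficient through the heat kernel of a wedge, found its sign, and evaluated it for angles $\pi/k$.

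Our proofs borrow several ideas. Taylor expansion in a scaling parameter underlies the work of Brüning and Seeley [BS] on conical singularities. Schueth [S2] observed that logarithms disappear at a rotationally symmetric cone point when the curvature densities are smooth there. Series of gamma quotients appear in [Ch], [BS] and [S2], and [LS] computes the coefficient of $t^{1/2}$ by deforming a flat sector.

### 3.1 The heat trace near a vertex

The expansion at a vertex will come from approximate scale invariance, through the following elementary lemma.

**Lemma 3.1.** *Let $L\in\mathbb N_0$ and $N=2L+4$. Let $E(\rho,\tau)$ be defined for $0\le\rho\le1$ and $0<\tau\le1$ and be smooth in $\rho$. Suppose that*

*(a) $|\partial_\rho^nE(\rho,\tau)|\le C\tau^{-3}$ for $0\le n\le N$;*

*(b) $|E(\theta\rho,\tau/\theta)-E(\rho,\tau)|\le C\tau^N$ for $\frac12\le\theta\le1$ and $\tau\le\frac12$.*

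*Put $E_n(\tau)=\tau^{-n}\partial_\rho^nE(0,\tau)/n!$. Then $\tilde c_n=\lim_{\tau\searrow0}E_n(\tau)$ exists for $n\le L$, and*
$$E(1,\sqrt t)=\sum_{n=0}^L\tilde c_nt^{n/2}+O(t^{(2L+1)/4}),$$
*with a constant depending only on $C$ and $L$.*

*Proof.* By (a) and Taylor's formula,
$$E(\rho,\tau)=\sum_{n<N}(\rho\tau)^nE_n(\tau)+O(\rho^N\tau^{-3}).\tag{3.1}$$
Insert this into (b) with $\rho=x\tau$ and $0\le x\le1$. We obtain
$$\sum_{n<N}x^n\tau^{2n}\big(E_n(\tau/\theta)-E_n(\tau)\big)=O(\tau^{2L+1}).$$
The coefficients of a polynomial of degree less than $N$ are controlled by its supremum on $[0,1]$. Therefore
$$E_n(\tau/\theta)-E_n(\tau)=O(\tau^{2L+1-2n})\qquad(n<N).\tag{3.2}$$

Now sum (3.2) over dyadic scales. For $n\le L$ the limit $\tilde c_n$ exists and $E_n(\tau)=\tilde c_n+O(\tau^{2L+1-2n})$. For $L<n<N$ we get $E_n(\tau)=O(\tau^{2L+1-2n})$, because $E_n$ is bounded on $[\frac12,1]$. Thus (3.1) gives
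$$E(\tau,\tau)=\sum_{n\le L}\tilde c_n\tau^{2n}+O(\tau^{2L+1}).$$
Finally, repeated use of (b) leads from $(1,\tau^2)$ to $(\tau,\tau)$, and the errors are bounded by a geometric series. Hence $E(1,\tau^2)=E(\tau,\tau)+O(\tau^N)$. Take $\tau=t^{1/4}$. ∎

Consider a curved sector. After multiplying its metric $g$ by a constant, we may assume $r_0>4$. We identify the part $r<4$ with $S$ through
$$\varphi=\Phi(r,y)=(\tfrac12-y)\varphi_-(r)+(\tfrac12+y)\varphi_+(r).$$
Then
$$g=dr^2+(f/r)^2\big(r\Phi_r\,dr+\Phi_y\,r\,dy\big)^2.$$
The matrix $A(r,y)$ of this metric is smooth and positive definite on $[0,4]\times[-\frac12,\frac12]$, and $A(0,y)=\operatorname{diag}(1,\gamma^2)$.

The coefficient of $r^j$ in the Taylor series of $A$ is a polynomial of weight $j$ in the vertex data, with coefficients that are entire in $(\gamma,y)$. For $f/r$ this follows recursively from the Jacobi equation $f_{rr}=-Kf$. For $\varphi_\pm$ it follows from the equation $\nabla_{\mathbf t}\mathbf t=\kappa\mathbf n$ in normal coordinates, with initial direction $(\cos\frac\gamma2,\pm\sin\frac\gamma2)$. The weights are fixed by the behaviour under rescaling of $g$.

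Fix a smooth function $\chi(r)$ with $0\le\chi\le1$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$.

**Proposition 3.2.** *On $(S,g)$ we have*
$$\operatorname{Tr}(\chi e^{-t\Delta})\overset{t\downarrow0}\sim\sum_{n\ge-2}a_n(\chi,g)t^{n/2}+\sum_{n\ge0}\tilde c_nt^{n/2},$$
*where $\tilde c_n$ is a polynomial of weight $n$ in the vertex data. Its coefficients depend only on $\gamma$ and the two boundary conditions, and they are real-analytic in $\gamma$. The remainders are uniform in smooth compact families of sectors.*

*Proof.* For $0\le\rho\le1$ let $g_\rho$ be the metric on $S$ with matrix $A(\rho r,y)$. For $\rho>0$, the map $r\mapsto\rho r$ is an isometry from $(S,g_\rho)$ onto $(\{r<4\rho\},\rho^{-2}g)$. We apply Lemma 3.1 to
$$E(\rho,\tau)=\operatorname{Tr}\big(\chi e^{-\tau^2\Delta_{g_\rho}}\big)-\sum_{n=-2}^{N-1}a_n(\chi,g_\rho)\tau^n.$$

*Condition (a).* The curve $\rho\mapsto A(\rho\,\cdot,\cdot)$ is smooth in $L^\infty$. By Lemma 2.5 and Cauchy's estimates, every $\rho$-derivative of the trace is $O(\tau^{-3})$.

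The densities in (2.1) for $g_\rho$ are $\rho^{n+2}u_n(\rho r,y)$ and $\rho^{n+1-i}b_{n,i}(\rho r)$, where $u_n$ and $b_{n,i}$ are those of $g$. They are smooth up to $r=0$, because the ambient metric and the edges are smooth at $P$. For $i\ge1$ the factor $\nabla^i_{\mathbf n}\chi$ is supported in $1\le r\le2$. So $a_n(\chi,g_\rho)$ is smooth in $\rho\in[0,1]$, and (a) follows.

*Condition (b).* Put $\chi_\theta(r)=\chi(r/\theta)$. By scaling, $E(\theta\rho,\tau/\theta)$ is obtained from $E(\rho,\tau)$ by replacing $\chi$ with $\chi_\theta$ and moving the Dirichlet arc to $r=4\theta$. By Lemma 2.4, moving the arc back changes the trace by $O(\tau^N)$. With $\psi=\chi-\chi_\theta$ we therefore have
$$E(\rho,\tau)-E(\theta\rho,\tau/\theta)=\operatorname{Tr}\big(\psi e^{-\tau^2\Delta_{g_\rho}}\big)-\sum_{n<N}a_n(\psi,g_\rho)\tau^n+O(\tau^N).$$
The function $\psi$ is supported in $\frac12\le r\le2$. Using a fixed cutoff, extend the metrics $g_\rho$ from $\frac14\le r\le3$ to a $C^\infty$-bounded, uniformly positive family on the cylinder $(\mathbb R/5\mathbb Z)\times[-\frac12,\frac12]$. Lemma 2.4 and Proposition 2.3 show that the right-hand side is $O(\tau^N)$, uniformly in $\rho$ and $\theta$.

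Lemma 3.1 now gives the expansion, since $L$ is arbitrary. All constants above are uniform in smooth compact families.

*Polynomial dependence.* By the chain rule, the $n$-th $\rho$-derivative of the trace at $\rho=0$ is a sum of multilinear forms evaluated on fields $r^{j_i}\partial_r^{j_i}A(0,y)$ with $\sum j_i=n$. These forms are derivatives of the function in Lemma 2.5 at $\operatorname{diag}(1,\gamma^2)$, so they do not depend on the vertex data. The result is a polynomial of weight $n$.

The same is true of the $n$-th derivative of each $a_i(\chi,g_\rho)$, by differentiation under the integrals. Hence $E_n(\tau)$ is a polynomial of weight $n$. Such polynomials form a finite-dimensional space, so the pointwise limit $\tilde c_n$ is one as well.

*Analyticity.* Fix $\gamma_0>0$, and let $F(\tau,\gamma)$ be one coefficient of $E_n(\tau)$. By Lemma 2.5 and the description just given, $F$ extends holomorphically in $\gamma$ to a disc about $\gamma_0$ which is independent of $\tau$. It is $O(\tau^{-n-3})$ there.

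On the real diameter, (3.2) gives $F(2\tau,\gamma)-F(\tau,\gamma)=O(\tau^{2L+1-2n})$. To see that this is uniform, choose finitely many values of the vertex data which determine polynomials of weight $n$, and realise each by sectors depending smoothly on $\gamma$.

By the two-constants theorem, on the disc of half the radius this difference is
$$O\big(\tau^{\vartheta(2L+1-2n)-(1-\vartheta)(n+3)}\big)$$
with an absolute constant $\vartheta\in(0,1)$. For large $L$ the exponent is positive. So $F(2^{-j},\cdot)$ converges uniformly on the smaller disc, and its limit is holomorphic. ∎

### 3.2 Heat invariants for curvilinear polygons

Adding a tangential derivative to a boundary density has no effect on a closed curve, but on an edge it produces terms at the endpoints. To speak of *the* contribution of a vertex, we must therefore fix the boundary densities.

Let $n\ge1$. The linear part of $b_{n,0}$ is a combination of $\kappa^{(n)}$ and the symmetrised derivatives $\nabla_{\mathbf t}^i\nabla_{\mathbf n}^{n-1-i}K$. Except for $\nabla_{\mathbf n}^{n-1}K$, each of these is a tangential derivative up to nonlinear terms. Put
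$$\mathcal D_n=\Delta^{(n-1)/2}\quad(n\text{ odd}),\qquad\mathcal D_n=\nabla_{\mathbf n}\Delta^{(n-2)/2}\quad(n\text{ even}).$$
Then there are a unique constant $\alpha_n$ and a unique linear expression $v_n$ of weight $n$ such that
$$b_n:=b_{n,0}-\frac{dv_n}{dl}=\alpha_n\mathcal D_nK+(\text{terms of degree at least }2).\tag{3.3}$$
Reversing $\mathbf t$ changes the sign of $v_n$ and preserves $b_n$. We have $v_1=0$, and all $v_n$ vanish for geodesic edges in constant curvature. For $n=-1,0$ we put $b_n=b_{n,0}$ and $v_n=0$, and we put $b_{-2}=0$.

**Theorem 3.3.** *Let $\Omega$ be a curvilinear polygon with a Dirichlet or Neumann condition on each edge. Then*
$$Z_\Omega(t)\overset{t\downarrow0}{\sim}\sum_{n\ge-2}\Big(\int_\Omega u_n\,dA+\int_{\partial\Omega}b_n\,dl+\sum_Pc_n(P)\Big)t^{n/2},$$
*where $P$ runs through the vertices and $c_{-2}=c_{-1}=0$. For $n\ge0$, $c_n(P)$ is a polynomial of weight $n$ in the vertex data at $P$. Its coefficients depend only on the angle $\gamma$ and the two adjacent boundary conditions, and they are real-analytic in $\gamma\in(0,\infty)$. The remainders are uniform in smooth compact families.*

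*Proof.* The statement is invariant under rescaling, so we may assume that the vertices have disjoint sectors with $r_0>4$. Write $1$ as the sum of the functions $\chi$ at the vertices and finitely many smooth functions with small supports, each of which avoids the vertices and meets at most one edge.

By Lemma 2.4, Proposition 3.2 applies to the functions of the first kind and Proposition 2.3 to those of the second. Summing gives the expansion with $b_{n,0}$ and $\tilde c_n$. Now substitute (3.3). Then $c_n(P)$ is $\tilde c_n(P)$ minus the values at $P$ of $v_n$ on the two edges, with $\mathbf t$ pointing away from $P$. These values are linear in the vertex data, with coefficients that are trigonometric polynomials in $\gamma/2$. ∎

For geodesic edges and Dirichlet conditions, this is the conjecture stated after Corollary 3.37 of [U].

### 3.3 The linear terms

In this section both edges at the vertex carry the same boundary condition. We put $\sigma=1$ for Dirichlet and $\sigma=-1$ for Neumann conditions.

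Fix $m\ge1$. Let $h(r)$ be smooth, zero for $r\ge2$, and equal near $0$ to a constant multiple of $r^m$, possibly zero. The function
$$H(s)=\int_0^\infty h(r)r^{-s-1}dr$$
continues meromorphically, with at most a simple pole at $s=m$. We deform the flat sector $\{r<4,\ |\varphi|<\gamma/2\}$, with a Dirichlet condition on its arc, in two ways.

**(I)** Replace the metric by $dr^2+r^2(1+\varepsilon h(r)\cos k\varphi)^2d\varphi^2$, where $k\in\mathbb R$. If $h$ does not vanish near $0$, we require $k=m-2j$ with an integer $1\le j\le m/2$. The metric is then smooth at the vertex.

**(II)** Keep the flat metric and replace the sector by $\{r<4,\ |\varphi|<(1+\varepsilon h(r))\gamma/2\}$.

Put $Y=\frac{2\sin(k\gamma/2)}{k\gamma}$, with $Y=1$ for $k=0$. In the two cases define
$$\Psi_{\rm I}(s,k)=Y\,{\sum}'\Big(4\nu^2-s^2-\frac{\sigma s^2k^2}{4\nu^2-k^2}\Big)G_\nu(s),\qquad\Psi_{\rm II}(s)={\sum}'\big(4\nu^2-(1-\sigma)s^2\big)G_\nu(s).$$
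The function $Yk^2/(4\nu^2-k^2)$ is entire in $k$. For bounded $k$ and large $\nu$ it has a convergent expansion in $\nu^{-2}$. The argument of Section 2.2 therefore continues $\Psi_{\rm I}$ meromorphically to $\mathbb C^2$, with poles only along lines $s=\text{const}$.

**Lemma 3.4.** *Let $\gamma<\pi/2$. For either deformation, let $T_m$ be the derivative at $\varepsilon=0$ of the coefficient of $t^{m/2}$ in the heat trace $Z_\varepsilon(t)$. With the corresponding function $\Psi$,*
$$T_m=\tfrac12\lim_{s\to m}(m-s)H(s)\Psi(s).$$

*Proof.* A dot denotes $\partial_\varepsilon$ at $\varepsilon=0$.

*Step 1: termwise differentiation.* By Theorem 3.3, the remainder after the terms with $n<L$ is $O(t^{L/2})$, uniformly in $\varepsilon$. By Lemma 2.5, its second $\varepsilon$-derivative is $O(t^{-3/2})$. A difference quotient with increment $t^{(L+3)/4}$ shows that its first derivative is $O(t^{(L-3)/4})$. So $\dot Z$ has an expansion in powers of $t^{1/2}$, and $T_m$ is its coefficient of $t^{m/2}$.

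*Step 2: separation of variables.* The undeformed sector has an orthonormal basis of eigenfunctions $u=R(r)\Theta_\nu(\varphi)$. Here $\nu\in\frac\pi\gamma\mathbb N$ and
$$\gamma\Theta_\nu^2=1-\sigma\cos\big(2\nu(\varphi+\tfrac\gamma2)\big).$$
In the Neumann case there is also $\nu=0$, with $\gamma\Theta_0^2=1$. Differentiating the contour integral in Lemma 2.5 gives $\dot Z=-t\sum\dot\lambda e^{-t\lambda}$, where $\dot\lambda$ is the derivative of the Rayleigh quotient of the fixed function $u$.

In case (I),
$$\dot\lambda=\iint h\cos(k\varphi)\,\big(u_r^2-r^{-2}u_\varphi^2-\lambda u^2\big)\,r\,dr\,d\varphi.$$
Let $D=\partial_r^2+r^{-1}\partial_r$. We have
$$\tfrac12D(R^2)=R'^2+(\nu^2r^{-2}-\lambda)R^2,\qquad\Theta_\nu'^2=\nu^2\big(\tfrac2\gamma-\Theta_\nu^2\big).$$
Integration by parts now yields
$$\dot\lambda=\int V_\nu R^2\,r\,dr,\qquad V_\nu=\tfrac12Y_\nu\,Dh-2\nu^2Y\,r^{-2}h,\tag{3.4}$$
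where $Y_\nu=\int\cos(k\varphi)\Theta_\nu^2\,d\varphi$. Explicitly, $Y_0=Y$ and
$$Y_\nu=Y\Big(1+\frac{\sigma k^2}{4\nu^2-k^2}\Big)\qquad(\nu>0).$$

In case (II), pull back by $\varphi\mapsto(1+\varepsilon h)\varphi$. We obtain the expression of case (I) with $k=0$, together with the term
$$-2\iint h'\varphi\,u_ru_\varphi\,r\,dr\,d\varphi=\tfrac12\big(\gamma\Theta_\nu(\tfrac\gamma2)^2-1\big)\int(Dh)R^2\,r\,dr.$$
So (3.4) holds with $Y=Y_0=1$ and $Y_\nu=1-\sigma$ for $\nu>0$.

In both cases $|V_\nu|\le C(1+\nu^2)/r$. Moreover $\Psi=\sum(4\nu^2Y-s^2Y_\nu)G_\nu(s)$, where the sum runs over the modes that occur.

*Step 3: passage to the infinite wedge.* We have shown that $\dot Z=-t\sum_\nu\int V_\nu\tilde p_\nu\,r\,dr$. Here $\tilde p_\nu$ is the diagonal of the heat kernel of $-D+\nu^2r^{-2}$ with a Dirichlet condition at $r=4$. On the half-line the corresponding function is $p_\nu$, and $0\le\tilde p_\nu\le p_\nu$. Furthermore,
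$$\sum_\nu\int_0^2(p_\nu-\tilde p_\nu)\,r\,dr=O(t^\infty).$$
For the sum over $\nu>0$, this compares the Dirichlet heat kernels of the wedge and the sector [U, Lemma 3.36]. The term $\nu=0$ is bounded by the analogous difference for the plane and the disc.

All positive $\nu$ exceed $2$. By (2.2) with $s=-4$, the bound $G_\nu(-4)=O(\nu^{-5})$, and $p_0\le1/(2t)$, we get
$$\sum_\nu\int_0^2\Big(\frac{1+\nu^2}r\Big)^{3/2}p_\nu\,r\,dr=O(t^{-3}).$$
Hölder's inequality with exponents $3$ and $\frac32$ now gives $\dot Z=T+O(t^\infty)$, where
$$T(t)=-t\sum_\nu\int V_\nu\,p_\nu\,r\,dr.$$

*Step 4: Mellin transform.* By (2.2) and $\int(Dh)r^{1-s}dr=s^2H(s)$, the integral of the $\nu$-th term of $T$ against $t^{-s/2-1}dt$ over $(0,\infty)$ is
$$H(s)(4\nu^2Y-s^2Y_\nu)G_\nu(s).$$
Convergence is absolute for the sum over $\nu>0$ if $-4<\Re s<-2$, and for $\nu=0$ if $0<\Re s<1$. For both parts, the integral over $t\ge1$ is holomorphic in $\Re s>0$.

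Hence the continuation of $\int_0^1T(t)t^{-s/2-1}dt$ has the same principal part at $s=m$ as $H\Psi$. By Steps 1 and 3, this principal part is $2T_m/(m-s)$. ∎

**Theorem 3.5.** *Let both edges at a vertex of angle $\gamma>0$ carry the Dirichlet condition ($\sigma=1$) or both the Neumann condition ($\sigma=-1$). For every $m\ge1$, with $\mu_m$ as in (2.3),*
$$\begin{aligned}c_m={}&\frac{\kappa_+^{(m-1)}+\kappa_-^{(m-1)}}{(m+1)!}\int_0^\infty\Big(\xi^2+\frac{(1-\sigma)m^2}4\Big)d\mu_m(\xi)\\&+\sum_k\frac{2\sin(k\gamma/2)}{k}\,\frac{K_{m,k}}{m(m+1)}\int_0^\infty\Big(\xi^2+\frac{m^2}4-\frac{\sigma m^2k^2}{4(4\xi^2+k^2)}\Big)d\mu_m(\xi)\\&+(\text{terms of degree at least }2\text{ in the vertex data}).\end{aligned}$$
*The sum runs over $0\le k\le m-2$ with $k\equiv m \bmod 2$. For $k=0$, the factor $2\sin(k\gamma/2)/k$ means $\gamma$.*

*Proof.* The coefficients on both sides are real-analytic in $\gamma$, so we may assume $\gamma<\pi/2$. Reflection in the bisector shows that the $K'_{m,k}$ do not occur linearly and that $\kappa_+^{(m-1)}$ and $\kappa_-^{(m-1)}$ have the same coefficient.

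*The geodesic curvatures.* Use deformation (II) with $h=-2\chi r^m/(\gamma(m+1)!)$. Each edge leaves its tangent ray towards the interior by $\varepsilon l^{m+1}/(m+1)!+O(l^{m+2})$. So $\kappa_\pm^{(m-1)}=\varepsilon$, and all other vertex data of weight at most $m$ vanish.

Since $K=0$, the interior term vanishes, and by (3.3) the edge integrals have no first variation. Thus $T_m$ is twice the coefficient sought. Lemmas 3.4 and 2.6 give
$$T_m=-\frac{\Psi_{\rm II}(m)}{\gamma(m+1)!}=\frac2{(m+1)!}\int_0^\infty\Big(\xi^2+\frac{(1-\sigma)m^2}4\Big)d\mu_m.$$

*The Gaussian curvature.* Use deformation (I). The radial edges remain geodesics, and
$$\dot K=-r^{-1}(rh)''\cos k\varphi.$$
Only the linear parts of $u_m$ and $b_m$ contribute to the first variation. By $O(2)$-invariance, $u_m=0$ for odd $m$, while for even $m$ its linear part is a multiple of $\Delta^{m/2}K$. By Green's formula and (3.3), $T_m-\dot c_m$ is therefore a universal multiple of the integral of $\mathcal D_m\dot K$ over the two radial edges.

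We have $\Delta(r^a\cos k\varphi)=(k^2-a^2)r^{a-2}\cos k\varphi$. It follows that
$$T_m-\dot c_m=\int_0^\infty r^{-m-1}\,\Pi(r\partial_r,k)h\,dr=\lim_{s\to m}\Pi(s,k)H(s),\tag{3.5}$$
where, with a constant $\beta_m$,
$$\Pi(s,k)=\beta_m\,s(s+1)\prod_{1\le i\le(m-1)/2}\big(k^2-(s-2i)^2\big)\cdot\begin{cases}\cos(k\gamma/2),&m\text{ odd},\\ k\sin(k\gamma/2),&m\text{ even}.\end{cases}$$

First let $h$ vanish near $0$, with $H(m)\ne0$. Then $\dot c_m=0$, and every real $k$ is allowed. By Lemma 3.4 and (3.5), the function
$$\Xi(s,k)=\tfrac12\Psi_{\rm I}(s,k)-\frac{\Pi(s,k)}{m-s}$$
has no pole at $s=m$ for real $k$. Its Laurent coefficients at $s=m$ are holomorphic in $k$. Hence $\Xi$ is jointly holomorphic near the line $s=m$.

Now let $k_0=m-2j$ with $1\le j\le m/2$, and take $h=-\chi r^m/(m(m+1))$. Then $K_{m,k_0}=\varepsilon$, and all other vertex data of weight at most $m$ vanish. So $\dot c_m$ is the coefficient of $K_{m,k_0}$. Lemma 3.4 and (3.5) give
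$$\dot c_m=-\frac{\Xi(m,k_0)}{m(m+1)}.$$

By joint holomorphy we may compute $\Xi(m,k_0)$ along the line $k=s-2j$, letting $s\searrow m$. If $j<m/2$, then $\Pi$ vanishes identically on this line. If $j=m/2$, then $\Pi=O((s-m)^2)$ there, because of the factor $k\sin(k\gamma/2)$. In both cases the term containing $\Pi$ drops out. Lemma 2.6 and dominated convergence yield
$$\Xi(m,k_0)=\lim_{s\searrow m}\tfrac12\Psi_{\rm I}(s,s-2j)=-\frac{2\sin(k_0\gamma/2)}{k_0}\int_0^\infty\Big(\xi^2+\frac{m^2}4-\frac{\sigma m^2k_0^2}{4(4\xi^2+k_0^2)}\Big)d\mu_m.$$
This is the stated coefficient. ∎

Every integral in Theorem 3.5 has the sign of $\pi-\gamma$. The sign law of [LS] thus extends to all orders and to Neumann conditions.

### 3.4 Consequences for polygons

We begin with constant curvature. Uçar's formulas define the functions $e_j(\gamma)$ for all $\gamma>0$.

**Corollary 3.6.** *Suppose that near a vertex the edges are geodesics and $K$ is constant. Then $c_n=0$ for odd $n$. If the two boundary conditions agree, then $c_{2j}=e_j(\gamma)K^j$. If they differ, then $c_{2j}=(e_j(2\gamma)-e_j(\gamma))K^j$.*

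*Proof.* The only vertex datum that can be nonzero is $K$, which has weight $2$. So it suffices to find the coefficient of $K^j$. For Dirichlet conditions it is $e_j(\gamma)$, by [U, Corollary 3.37] and analyticity.

For the other conditions, consider the lune of angle $\gamma$ and curvature $1$. Its edges contribute only half-integer powers of $t$, since $b_{2j}$ has odd weight. By separation of variables, its Neumann and Dirichlet heat traces differ by
$$\sum_{i\ge0}e^{-i(i+1)t}=\tfrac12e^{t/4}\sqrt{\pi/t}+O(t^\infty),$$
which contains no integer powers. Finally, by reflection, the Dirichlet spectrum of the lune of angle $2\gamma$ is the union of the Dirichlet and mixed spectra of the lune of angle $\gamma$. ∎

**Remark.** By Theorem 3.3, the coefficient of $K^j$ does not depend on the sign of $K$. Uçar's hyperbolic formula therefore follows from Watson's spherical one for every angle. In [U, Section 4.3] this deduction is made for the angles $\pi/k$.

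In the next two corollaries the boundary conditions at the vertex agree, and
$$\omega(\xi)=\frac{\sinh((\pi-\gamma)\xi)}{\sinh(\gamma\xi)\cosh(\pi\xi)}.$$
Indices refer to an orthonormal frame at the vertex whose first vector points along the interior bisector.

**Corollary 3.7.** *At a vertex with geodesic edges in an arbitrary surface, $c_0=\frac{w_1}{24}$, $c_1=0$, and*
$$\begin{aligned}c_2={}&\Big(\frac{w_2}{720}+\frac{w_1}{72}\Big)K,\\ c_3={}&\frac{\sin(\gamma/2)}{12\sqrt\pi}\,\nabla_1K\int_0^\infty\Big(\xi^4+\frac52\xi^2+\frac{9(1-\sigma)}{16}\Big)\omega(\xi)\,d\xi,\\ c_4={}&\Big(\frac{w_3}{5040}+\frac{w_2}{1440}+\frac{w_1}{360}\Big)K^2-\Big(\frac{w_3}{30240}+\frac{w_2}{2880}+\frac{w_1}{360}\Big)\Delta K\\&+\frac{\sin\gamma}\gamma\Big(\frac{w_3}{30240}+\frac{w_2}{2880}+\frac{(1-\sigma)w_1}{360}\Big)(\nabla_{11}K-\nabla_{22}K).\end{aligned}$$

*Proof.* With geodesic edges, the only monomial of degree at least $2$ and weight at most $4$ is $K^2$. Its coefficient and the value of $c_0$ follow from Corollary 3.6 and (1.1). For the other terms apply Theorem 3.5, with
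$$K_{2,0}=K,\qquad K_{3,1}=\nabla_1K,\qquad K_{4,0}=-\tfrac14\Delta K,\qquad K_{4,2}=\tfrac14(\nabla_{11}K-\nabla_{22}K).$$
Writing $q(\xi)=\coth\gamma\xi-\coth\pi\xi$, we have
$$d\mu_2=\frac{\xi q}\pi\,d\xi,\qquad d\mu_3=\frac{(\xi^2+\frac14)\,\omega}{2\sqrt\pi}\,d\xi,\qquad d\mu_4=\frac{2\xi(1+\xi^2)\,q}{3\pi}\,d\xi.$$
Finally, $\frac\gamma\pi\int_0^\infty\xi^{2i-1}q\,d\xi$ equals $\frac{w_1}{12}$, $\frac{w_2}{120}$ and $\frac{w_3}{252}$ for $i=1,2,3$. ∎

If the Hessian of $K$ at the vertex is a multiple of the metric, the last term of $c_4$ vanishes. For $\sigma=1$ we then obtain the coefficients of $t^0$, $t$ and $t^2$ conjectured in [S1].

Neither that last term nor $c_3$ is an artefact of the normalisation (3.3). A different choice of boundary densities adds only a constant multiple of $\cos(\gamma/2)\nabla_1K$ to $c_3$, and a constant multiple of $\sin\gamma\,(\nabla_{11}K-\nabla_{22}K)$ to $c_4$. The coefficients in Corollary 3.7 are unbounded as $\gamma\searrow0$, so they cannot be removed in this way.

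**Corollary 3.8.** *At a vertex with curved edges in an arbitrary surface,*
$$c_1=\frac{\kappa_++\kappa_-}{4\sqrt\pi}\int_0^\infty\Big(\xi^2+\frac{1-\sigma}4\Big)\omega(\xi)\,d\xi.$$
*The remainder in the heat trace after the term of order $t^{1/2}$ is $O(t)$.*

*Proof.* A polynomial of weight $1$ is linear, and $d\mu_1=\omega\,d\xi/(2\sqrt\pi)$. Apply Theorems 3.5 and 3.3. ∎

For Dirichlet conditions, the coefficient of $\kappa_++\kappa_-$ is $1/(32\sqrt\pi)$ at $\gamma=\pi/2$ and $5/(24\sqrt{3\pi})$ at $\gamma=\pi/3$. Both values agree with [LS].

We close with the inverse problem. For planar domains with Dirichlet conditions, part (i) below is due to Looi and Sher [LS], whose positivity argument we extend. Part (ii) extends [U, Theorem 3.40].

**Corollary 3.9.** *Let $\Omega$ be a curvilinear polygon with $(\pi-\gamma)(\kappa_++\kappa_-)\ge0$ at every vertex, as is the case if $\Omega$ is geodesic or convex. Suppose that $\Omega$ has the same Dirichlet spectrum ($\sigma=1$) or Neumann spectrum ($\sigma=-1$) as a geodesic polygon $\Omega'$ of constant curvature $K_0$.*

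*(i) If $K_0=0$ and $\sigma K\le0$ on $\Omega$, then $\Omega$ is flat and geodesic.*

*(ii) If $K\equiv K_0\ne0$ on $\Omega$, then $\Omega$ is geodesic, and its angles different from $\pi$ agree with those of $\Omega'$, including multiplicities.*

*Proof.* The formulas of [BG] give
$$b_1=\frac{(3-2\sigma)\kappa^2-8\sigma K}{256\sqrt\pi}$$
and, if the edges are geodesics,
$$\int_\Omega u_2\,dA+\int_{\partial\Omega}b_2\,dl=\frac1{60\pi}\int_\Omega K^2dA-\frac\sigma{24\pi}\int_{\partial\Omega}\nabla_{\mathbf n}K\,dl.\tag{3.6}$$
The coefficients of $t^{-1}$ and $t^{-1/2}$ show that the areas and perimeters agree. Comparing the coefficients of $t^{1/2}$, we get
$$\frac1{256\sqrt\pi}\int_{\partial\Omega}\big((3-2\sigma)\kappa^2-8\sigma(K-K_0)\big)\,dl+\sum_Pc_1(P)=0.$$
By the hypotheses and Corollary 3.8, all terms are nonnegative. Hence $\kappa=0$ and $K=K_0$ on $\partial\Omega$.

In case (i), it follows that $c_2(P)=0$ at every vertex and that $\sigma\nabla_{\mathbf n}K\le0$ on the edges. The coefficient of $t$ vanishes for $\Omega'$, so (3.6) is zero. Both its terms are nonnegative, and therefore $K\equiv0$.

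In case (ii), Corollary 3.6 shows that the sums $\sum_Pe_j(\gamma_P)$ agree for $\Omega$ and $\Omega'$ for all $j$. The proof of [U, Theorem 3.40] shows that these sums determine the multiset of angles different from $\pi$. ∎
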